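\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dist}{dist}

\title{A Simple Proof of the Tight Bound on\\ Well-Separated Pair Decompositions for Unit-Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
De Berg, Gudmundsson, and Wong showed that the worst-case size of a smallest $(1/\eps)$-well-separated pair decomposition of an $n$-vertex unit-disk graph is $\Theta(n\eps^{-2}\log(1/\eps))$, and that a decomposition within this bound can be computed in $O(n\log n+n\eps^{-2}\log(1/\eps))$ time. We give a short proof of their whole theorem. A greedy partition into shortest paths yields both the size bound and a constant-time separation test. The algorithm uses breadth-first search in place of planar-graph machinery, and the lower bound comes from a periodic subset of the integer grid.
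\end{abstract}

\section{Introduction}\label{sec:introduction}

\subparagraph{Background.}
Two non-empty subsets $A,B$ of a finite metric space $(V,\dist)$ form a \emph{$(1/\eps)$-well-separated pair} when neither has diameter larger than $\eps\cdot\dist(A,B)$. The pair \emph{covers} $\{u,v\}$ if one of these points lies in~$A$ and the other in~$B$. A \emph{$(1/\eps)$-well-separated pair decomposition}, or \emph{$(1/\eps)$-WSPD}, is a family of such pairs that covers every two distinct points exactly once. Its \emph{size} is the number of pairs. The notion is due to Callahan and Kosaraju~\cite{CK}, who obtained size $O(n\eps^{-2})$ for $n$ points in the Euclidean plane.

The \emph{unit-disk graph} of a planar point set joins two points whenever their Euclidean distance is at most~1. We weight each edge by its length and use the shortest-path metric. For this metric, Gao and Zhang~\cite{GZ} constructed a WSPD of size $O(n\eps^{-4}\log n)$ and asked whether the factor $\log n$ is needed. Har-Peled, Raichel, and Robson~\cite{HRR} lowered the bound to $O(n\eps^{-2}\log n)$.

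Two papers removed the factor $\log n$ in November 2026. Gao~\cite{Gao} proved a linear bound for fixed~$\eps$, with a roughly quadratic construction time. Her analysis applies a potential function to random padded decompositions~\cite{KPR} of a planar spanner. De Berg, Gudmundsson, and Wong~\cite{BGW} also determined the dependence on~$\eps$ and gave a fast algorithm.

\subparagraph{Our result and techniques.}
We give a simpler proof of every part of their main theorem.

\begin{theorem}[de Berg, Gudmundsson, and Wong~\cite{BGW}]\label{thm:main}
\mbox{}
\begin{enumerate}[(i)]
\item Given $0<\eps\leq 1/2$ and $n$ points in the plane whose unit-disk graph~$G$ is connected, a $(1/\eps)$-WSPD of~$G$ with $O(n\eps^{-2}\log(1/\eps))$ pairs can be computed deterministically in $O(n\log n+n\eps^{-2}\log(1/\eps))$ time.
\item If $\eps>0$ and $n$ is large enough in terms of~$\eps$, then some connected $n$-vertex unit-disk graph needs $\Omega(n\eps^{-2}\log(1/\eps))$ pairs in each of its $(1/\eps)$-WSPDs.
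\end{enumerate}
\end{theorem}

The size bound in~\cite{BGW} starts from a hierarchy of nets. It grows pieces of shortest paths, called stubs, from some of the net points. It then projects the other net points onto their nearest stubs, and analyses three types of pairs. We keep two ideas of that proof: paths should be chosen from long to short and far from each other, and two paths that are both long at the current scale cannot be close. But we choose the paths \emph{first}. They partition the graph, and the net at scale~$r$ is every $r$-th vertex of each path with at least $r$ vertices. There is then nothing to project, the packing property is immediate, and the count is a short sum over the paths (Section~\ref{sec:upper}).

Putting the net points on the paths also simplifies the algorithm. To decide whether two clusters are far apart, the algorithm of~\cite{BGW} builds sparse covers of a planar spanner at every scale. It obtains these covers, and its nets, from linear-time algorithms of Le and Wulff-Nilsen~\cite{LW}. Our test only reads the coordinates of two net points, the sizes of their paths, and their positions on those paths. It can fail to notice that two points are far apart, but our count already includes these failures. What remains is to find the paths, and we do that by truncated breadth-first searches (Section~\ref{sec:construction}). The only results we import are the Euclidean WSPD and the computation of Delaunay triangulations.

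For the lower bound, we replace the recursively defined antennas of~\cite{BGW} by a grid in which we keep every second row and every $k$-th column, where $k=\Theta(1/\eps)$. In this grid we list $\Omega(n\eps^{-2}\log(1/\eps))$ pairs of points, no two of which can be covered together (Section~\ref{sec:lower}).

\subparagraph{Partition vs.\ cover WSPD.}
Some authors allow a pair of points to be covered more than once. As in~\cite{BGW}, both parts of Theorem~\ref{thm:main} hold under either convention: our construction covers each pair exactly once, and our lower bound allows repetitions.

\section{The upper bound}\label{sec:upper}

Fix $0<\eps\leq 1/2$ and a set $V$ of $n\geq 2$ points whose unit-disk graph $G$ is connected. We write $\dist_G$ for distance in~$G$ and $|uv|$ for Euclidean distance. Logarithms are to base~2.

\subsection{The cell graph and its skeleton}

Like Gao and Zhang~\cite{GZ}, we first pass to a graph of bounded density. Tile the plane with the squares $[i/2,(i+1)/2)\times[j/2,(j+1)/2)$ for $i,j\in\mathbb{Z}$, and call a square a \emph{cell} if it contains a point of~$V$. The points in one cell form a clique of~$G$. The \emph{cell graph}~$H$ is the unweighted graph in which two cells are adjacent when an edge of~$G$ joins them. It is connected and has $m\leq n$ vertices.

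For cells $a$ and $b$, let $d(a,b)$ be their distance in~$H$, and let $\|a-b\|$ be the $L_\infty$-distance between their lower-left corners. For any $a$ and any $R\geq 1$, only $O(R^2)$ cells~$b$ have $\|a-b\|\leq R$.

\begin{lemma}\label{lem:cells}
If $u,v\in V$ lie in the cells $a,b$, then
\[
\|a-b\|\leq d(a,b) \qquad\text{and}\qquad (d(a,b)-1)/2\leq \dist_G(u,v)\leq 2d(a,b)+1 .
\]
\end{lemma}
\begin{proof}
The corners of adjacent cells differ by at most~1 in each coordinate, which gives the first inequality. Since cells are cliques, a path with $k$ edges from $a$ to $b$ yields a walk with at most $2k+1$ edges from $u$ to~$v$. This gives the last inequality. Finally, take a shortest path from $u$ to $v$ with as few edges as possible, say~$k$. Any two consecutive edges have total length greater than~1, or a single edge could replace them. Hence $\dist_G(u,v)\geq (k-1)/2$, and $k\geq d(a,b)$.
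\end{proof}

A \emph{geodesic} is a shortest path in~$H$, and its \emph{size} is its number of cells. Let $e$ be the eccentricity in~$H$ of an arbitrary cell, and let $\Delta$ be the largest power of two with $\Delta\leq e/2+1$. The \emph{scales} are the numbers $1,2,4,\ldots,\Delta$; there are $L=O(\log n)$ of them. Every cell has eccentricity between $e/2$ and~$2e$. Thus $H$ has diameter less than~$8\Delta$, and for every scale~$r$ a geodesic of size~$r$ starts at every cell.

\begin{definition}[Skeleton]\label{def:skeleton}
A \emph{skeleton} consists of a partition of the cells into geodesics, called \emph{tracks}, and a set $N_r$ of cells for each scale~$r$. The size of each track is a scale, and $\ell(x)$ denotes the size of the track containing~$x$. From a track $x_1,\ldots,x_\ell$ with $\ell\geq r$, the set $N_r$ contains exactly the cells $x_r,x_{2r},\ldots,x_\ell$, called \emph{$r$-marks}. Any members of $N_r$ on smaller tracks are called \emph{spares}. We require the following properties.
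\begin{description}
\item[Clearance:] Cells $x,y$ on different tracks satisfy $d(x,y)\geq\min(\ell(x),\ell(y))$.
\item[Covering:] Every cell $a$ satisfies $d(a,N_r)\leq 15r$.
\item[Packing:] For every cell $a$ and every $R\geq r$, only $O(R^2/r)$ cells $y\in N_r$ have $\|a-y\|\leq R$.
\item[Few spares:] $N_r$ has at most $m/(rL)$ spares.
\end{description}
\end{definition}

Note that $N_1$ is the set of all cells. Spares are needed only for the fast algorithm of Section~\ref{sec:construction}.

\begin{lemma}\label{lem:greedy}
The graph $H$ has a skeleton without spares.
\end{lemma}
\begin{proof}
Run one round for each of $r=\Delta,\Delta/2,\ldots,1$. In round~$r$, as long as some geodesic of size~$r$ is at distance at least~$r$ from all tracks chosen so far, make it a track. This ensures clearance. The last round takes every remaining cell, so the tracks form a partition.

For covering, take a geodesic of size~$r$ that starts at~$a$. When round~$r$ ends, it is at distance less than~$r$ from a track of size at least~$r$. So $a$ is within $2r$ of that track, and within $3r$ of an $r$-mark. For packing, note that each $r$-mark is the end of its own block of $r$ consecutive cells of a track. These blocks are disjoint, and the blocks of the marks in question consist of cells~$b$ with $\|a-b\|\leq R+r\leq 2R$. There are $O(R^2)$ such cells.
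\end{proof}

\subsection{Proof of the size bound in Theorem~\ref{thm:main}(i)}\label{sec:size}

Fix any skeleton, and let $t:=\lceil 300/\eps\rceil$.

\subparagraph{Clusters.}
We link the sets $N_r$ into a forest, in the manner of a net-tree~\cite{HM}. It has a node for each scale~$r$ and each $x\in N_r$. For $r<\Delta$, the \emph{parent} of $x\in N_r$ is a member of~$N_{2r}$, chosen as follows. If $\ell(x)\geq 2r$, it is the first $2r$-mark at or after~$x$ on the same track, which is within distance~$r$ of~$x$. Otherwise it is a member of~$N_{2r}$ nearest to~$x$ in~$H$, which is within distance~$30r$ by covering.

The \emph{cluster} $C_r(x)$ is the set of points of~$V$ in those cells of~$N_1$ that descend from $x\in N_r$. Each such cell~$a$ satisfies
\begin{equation}\label{eq:radius}
d(a,x)\leq 30\,(1+2+\cdots+r/2)<30r .
\end{equation}
We delete nodes whose clusters are empty. At each scale, the clusters partition~$V$.

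\begin{definition}[Far pairs]\label{def:far}
Two cells $x,y\in N_r$ are \emph{far at scale~$r$} if $\|x-y\|>tr$, or if all three of $\ell(x)$, $\ell(y)$ and $d(x,y)$ exceed~$tr$.
\end{definition}

This can be tested in constant time. Indeed, $d(x,y)$ matters only when $\ell(x),\ell(y)>tr$. If the two tracks differ, then $d(x,y)>tr$ by clearance. If they coincide, then $d(x,y)$ is the difference between the positions of $x$ and~$y$ on the track.

\begin{lemma}\label{lem:separated}
If $x,y$ are far at scale~$r$, then $(C_r(x),C_r(y))$ is $(1/\eps)$-well-separated in~$G$.
\end{lemma}
\begin{proof}
In both cases of the definition, $d(x,y)>tr$. By~\eqref{eq:radius} and Lemma~\ref{lem:cells}, each cluster has diameter at most $120r$ in~$G$, and the distance between them is at least $(t-60)r/2\geq 120r/\eps$.
\end{proof}

\subparagraph{Long pairs.}
We run the usual top-down recursion~\cite{CK} on unordered pairs $\{x,y\}$, where $x=y$ is allowed. It starts by visiting all pairs of nodes at scale~$\Delta$. A visit to $\{x,y\}$ at scale~$r$ does one of three things.
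\begin{itemize}
\item If $x,y$ are far, it outputs the \emph{long pair} $(C_r(x),C_r(y))$.
\item Otherwise, if $r>1$, it visits each pair formed by a child of~$x$ and a child of~$y$, at scale~$r/2$.
\item Otherwise $r=1$, and it declares the pair of cells $\{x,y\}$ to be \emph{leftover}.
\end{itemize}
A pair is visited at most once per scale. Any two distinct points of~$V$ follow a single branch of the recursion. So they are covered by no long pair if their cells form a leftover pair, and by exactly one long pair otherwise. The next lemma bounds both the number of long pairs and the time needed to list them.

\begin{lemma}\label{lem:count}
The recursion makes $O(mt^2\log t)$ visits.
\end{lemma}
\begin{proof}
Consider a visit to $\{x,y\}$ at scale~$r$, where $\ell(x)\leq\ell(y)$. If $r<\Delta$, let $x',y'$ be the parents of $x,y$. They are not far at scale~$2r$.

\emph{Case 1: $\ell(x)>2tr$.}
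Then $r<\Delta$, and $x',y'$ lie on the tracks of $x,y$. As they are not far, $d(x',y')\leq 2tr$, so the two tracks coincide by clearance. Thus $x$ and $y$ are $r$-marks on one geodesic, at distance at most $(2t+2)r$. There are at most $m/r$ choices for~$x$, and then $O(t)$ choices for~$y$. Over all scales this gives $O(mt)$ visits.

\emph{Case 2: $\ell(x)\leq 2tr$.}
We have $\|x-y\|\leq 3tr$. For $r=\Delta$ this holds because $H$ has diameter less than~$8\Delta$, and for $r<\Delta$ because $\|x-y\|\leq\|x'-y'\|+60r\leq 2tr+60r$. By packing, each~$x$ has $O(t^2r)$ partners~$y$. The number of these visits is therefore $O(t^2)$ times
\[
\sum_r r\cdot\bigl|\{x\in N_r:\ell(x)\leq 2tr\}\bigr| .
\]
The spares contribute at most $m/L$ to each of the $L$ terms. The marks on a track of size~$\ell$ contribute $r\cdot(\ell/r)=\ell$ to each term with $\ell/(2t)\leq r\leq\ell$, and nothing to the others. There are at most $\log t+2$ such terms, and the sizes of the tracks add up to~$m$. Hence the sum is at most $m(\log t+3)$.
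\end{proof}

\subparagraph{Short pairs.}
The leftover pairs are handled by a Euclidean WSPD, as in~\cite{HRR}. To avoid covering anything twice we cut its sets along cell boundaries; the same is done in~\cite{BGW} with clusters in place of cells.

\begin{fact}[Callahan and Kosaraju~\cite{CK}]\label{fact:CK}
For $s\geq 1$, a set of $n$ points in the plane has a Euclidean $s$-WSPD with $O(s^2n)$ pairs, in which every set consists of the leaves below a node of one binary tree on the points. The tree and the pairs can be computed in $O(n\log n+s^2n)$ time.
\end{fact}

Apply Fact~\ref{fact:CK} with $s=4t$, and keep the pairs $(A,B)$ in which $A$ and $B$ each meet at most four cells. For each kept pair, each cell $a$ meeting~$A$, and each cell $b$ meeting~$B$, output the \emph{short pair} $(A\cap a,B\cap b)$ if $\{a,b\}$ is leftover. This gives $O(nt^2)$ pairs.

\begin{lemma}\label{lem:short}
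The short pairs are $(1/\eps)$-well-separated in~$G$. Two distinct points are covered by exactly one short pair if their cells form a leftover pair, and by none otherwise.
\end{lemma}
\begin{proof}
Both sides of a short pair are cliques, so their diameters in~$G$ equal their Euclidean diameters. Their distance in~$G$ is at least their Euclidean distance. Since $s\geq 1/\eps$, the pair is well separated in~$G$.

Now let $u\neq v$ lie in the cells $a,b$, and let $(A,B)$ be the Euclidean pair that covers them, with $u\in A$. The only short pair that could cover them is $(A\cap a,B\cap b)$, and it is output only if $\{a,b\}$ is leftover. In that case $\|a-b\|\leq t$, so $|uv|\leq\sqrt2\,(t+1/2)\leq 2t$. Then $A$ and $B$ have Euclidean diameter at most $2t/s=1/2$. Each of them meets at most four cells, so the short pair is indeed output.
\end{proof}

By Lemmas~\ref{lem:separated}, \ref{lem:count} and~\ref{lem:short}, the long and short pairs together form a $(1/\eps)$-WSPD of~$G$ with $O(nt^2\log t)=O(n\eps^{-2}\log(1/\eps))$ pairs.

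\section{The lower bound}\label{sec:lower}

We now prove Theorem~\ref{thm:main}(ii). As in~\cite{HRR,BGW}, the argument rests on the fact that a set of small diameter contains at most one point of a separated set. The grid we use recalls an example of Gao~\cite[Section~2]{Gao}, in which the Gao--Zhang algorithm loses a logarithmic factor by choosing clusters inside single rows. In our grid the metric itself forces such clusters, at $\Theta(\log(1/\eps))$ scales.

For $\eps\geq 1$ the bound is vacuous. For $1/12<\eps<1$ it asks for only $\Omega(n)$ pairs. Here $n$ points on a line at unit spacing suffice, because a pair covering two neighbours must consist of two singletons. So assume $\eps\leq 1/12$.

\subsection{The grid}

Let $k\geq 4$ be the power of two with $3k\leq 1/\eps<6k$, and let $n\geq k^4$. Choose a multiple $w$ of~$k^2$ with $\sqrt n/2\leq w\leq\sqrt n$, and take the points
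\[
\bigl\{(i,j)\in\{0,\ldots,w-1\}^2 \;:\; j\text{ is even or }k\text{ divides }i\bigr\};
\]
see Figure~\ref{fig:grid}. Add the points $(-1,0),(-2,0),\ldots$ until there are exactly~$n$. The unit-disk graph~$G$ of these points is connected. Its edges are unit grid edges, and its vertical edges lie in the columns whose index is a multiple of~$k$.

If $0\leq i<w$ and $k$ does not divide~$i$, define the \emph{rank} of a point $(i,j)$ of~$G$ to be the largest power of two dividing~$i$. Other points have no rank. The possible ranks are $1,2,\ldots,k/2$.

\begin{figure}[tbh]
\centering
\begin{tikzpicture}[scale=0.36]
\foreach \x in {0,8,16,24} {
  \draw[gray] (\x,0) -- (\x,7.5);
  \foreach \y in {1,3,5,7} {\fill[gray] (\x,\y) circle (0.11);}
}
\foreach \y in {0,2,4,6} {
  \draw[gray] (0,\y) -- (31.5,\y);
  \foreach \x in {0,...,31} {\fill[gray] (\x,\y) circle (0.11);}
  \foreach \x in {2,6,...,30} {\fill (\x,\y) circle (0.27);}
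}
\end{tikzpicture}
\caption{A corner of the grid for $k=8$. The large points have rank~2.}
\label{fig:grid}
\end{figure}

\begin{observation}\label{obs:rank}
Let $\delta$ be a rank. Two distinct points of rank at least~$\delta$ are at distance at least~$\delta$ in~$G$.
\end{observation}
\begin{proof}
Their first coordinates are multiples of~$\delta$, which settles the case of two points in one row. Otherwise, a path from one point to the other must reach a vertical edge. The first coordinate of that edge is also a multiple of~$\delta$, and differs from that of the starting point.
\end{proof}

\subsection{Proof of part~(ii) of Theorem~\ref{thm:main}}

For each rank~$\delta$, cut $\{0,\ldots,w-1\}^2$ into square tiles of side~$k\delta$. A \emph{witness} of rank~$\delta$ is a pair of distinct points of rank~$\delta$ in the same tile. The leftmost column of each tile is present in~$G$, and so are the rows of the two points. Going through that column shows that every witness $\{p,q\}$ of rank~$\delta$ satisfies
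\[
\dist_G(p,q)<3k\delta\leq\delta/\eps .
\]

\begin{lemma}\label{lem:witness}
A $(1/\eps)$-well-separated pair $(A,B)$ covers at most one witness.
\end{lemma}
\begin{proof}
Among the witnesses it covers, let $\{p,q\}$ have the smallest rank~$\delta$, with $p\in A$ and $q\in B$. Both sets have diameter at most $\eps\cdot\dist_G(p,q)<\delta$. By Observation~\ref{obs:rank}, the only points of rank at least~$\delta$ in $A\cup B$ are $p$ and~$q$.
\end{proof}

It remains to count the witnesses of rank~$\delta$. A tile has $k\delta/2$ even rows, and each contains $k/2$ points of rank~$\delta$. The number of witnesses of this rank is thus
\[
\Bigl(\frac{w}{k\delta}\Bigr)^2\binom{k^2\delta/4}{2}\;\geq\;\frac{w^2}{k^2\delta^2}\cdot\frac{k^4\delta^2}{64}\;\geq\;\frac{nk^2}{256}.
\]
There are $\log k$ ranks. By Lemma~\ref{lem:witness}, covering all witnesses takes at least $(nk^2\log k)/256=\Omega(n\eps^{-2}\log(1/\eps))$ pairs.

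\section{Construction algorithm}\label{sec:construction}

Section~\ref{sec:size} works with any skeleton, so our main task is to compute one in $O(mL)$ time. The greedy procedure of Lemma~\ref{lem:greedy} would need new distances after each track. To avoid this, we select well-spaced starting cells in advance.

The selection uses breadth-first searches that stop after a prescribed number of cells, a device familiar from~\cite{ACIM}. At scale~$r$ this number is~$rL$. It is small enough for $r$ cells of a track to pay for a search, and large enough that disjoint searches reaching the limit are few and can be kept as spares. By Lemma~\ref{lem:cells} the graph $H$ has maximum degree at most~24, so a search takes time proportional to the number of cells it reaches.

\subsection{Step 1: seeds}

We compute sets $X_1\supseteq X_2\supseteq X_4\supseteq\cdots\supseteq X_\Delta$ of \emph{seeds}. The set $X_1$ contains all cells. For $r=2,4,\ldots,\Delta$, process the cells $x\in X_{r/2}$ one by one. Run a breadth-first search from~$x$ to depth~$3r$, stopping early once it has reached $rL$ cells, and let $S_r(x)$ be the set of cells reached. Add $x$ to~$X_r$ if $S_r(x)$ is disjoint from $S_r(y)$ for every~$y$ added so far. We flag the cells of the accepted sets, so this test takes $O(|S_r(x)|)$ time.

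A seed $x\in X_r$ is \emph{heavy} if $|S_r(x)|=rL$, and \emph{light} otherwise. For a light seed, $S_r(x)$ is the entire ball of radius~$3r$ around~$x$.

\begin{observation}\label{obs:seeds}
Let $r\geq 2$. Then $X_r$ has at most $m/(rL)$ heavy seeds, its light seeds are more than $6r$ apart, and every cell is within distance $12r$ of~$X_r$.
\end{observation}
\begin{proof}
The first two claims hold because the accepted sets are disjoint. The third follows by induction, since every member of $X_{r/2}$ is within distance $6r$ of~$X_r$.
\end{proof}

\subsection{Step 2: tracks}

For $r=\Delta,\Delta/2,\ldots,2$, run one breadth-first search from the union of the tracks of size greater than~$r$. Every light seed $x\in X_r$ at distance at least~$2r$ from all these tracks starts a new track. This track is any geodesic of size~$r$ from~$x$, which we find inside the ball~$S_r(x)$. At the end, every remaining cell becomes a track of size~1. For $r\geq 2$, the spares of~$N_r$ are the heavy seeds $x\in X_r$ with $\ell(x)<r$. Step~2 takes $O(m)$ time per scale.

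Each light seed $x\in X_r$ is now within $2r$ of a track of size at least~$r$, possibly its own. So there is an $r$-mark $\mu_r(x)$ with $d(x,\mu_r(x))\leq 3r$. The map $\mu_r$ is injective, because light seeds are more than $6r$ apart.

\begin{lemma}\label{lem:correct}
Steps 1 and 2 produce a skeleton.
\end{lemma}
\begin{proof}
A track of size $r\geq 2$ is at distance at least $6r-2r$ from every other track of that size, and at least $2r-r$ from every larger track. Hence the tracks partition the cells and satisfy clearance. The other three properties are trivial for $r=1$, so let $r\geq 2$.

A heavy seed of $X_r$ is either a spare or within distance~$r$ of an $r$-mark on its own track. Thus every seed of~$X_r$ is within $3r$ of~$N_r$, and Observation~\ref{obs:seeds} gives both covering and the bound on the number of spares. Packing holds for the marks as in Lemma~\ref{lem:greedy}. The same argument applies to the spares, since the sets $S_r(x)$ are disjoint, have at least $r$ cells each, and lie within distance~$3r$ of their seeds.
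\end{proof}

\subsection{Running time}

The searches of Step~1 can overlap heavily. We use the tracks to bound their total cost, distinguishing small and large tracks as in Lemma~\ref{lem:count}.

\begin{lemma}\label{lem:time}
Step 1 takes $O(mL)$ time.
\end{lemma}
\begin{proof}
We bound the sum of $|S_{2r}(x)|$ over all scales $r<\Delta$ and all $x\in X_r$. The set $S_{2r}(x)$ has at most $2rL$ cells, all within distance~$6r$ of~$x$. For $r=1$ each set has constant size, so let $r\geq 2$. The heavy seeds of $X_r$ contribute at most $(m/(rL))\cdot 2rL=2m$ per scale.

Next consider the light seeds $x\in X_r$ with $\ell(\mu_r(x))\leq 16r$. A track of size~$\ell$ contains such marks $\mu_r(x)$ only if $\ell/16\leq r\leq\ell$, so for at most five scales. At each of them it contains the marks of at most $\ell/r$ seeds, which contribute at most $2\ell L$. Over all tracks, this is at most $10mL$.

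The remaining light seeds have $\ell(\mu_r(x))\geq 32r$. Fix $r$ and a cell~$a$, and consider those remaining seeds for which $a\in S_{2r}(x)$. Their marks are within $9r$ of~$a$, and hence within $18r$ of each other. By clearance these $r$-marks lie on one track, so there are at most~19 of them. The remaining seeds therefore contribute at most $19m$ per scale.
\end{proof}

\begin{proof}[Proof of the running time in Theorem~\ref{thm:main}(i)]
We go through the construction in order.
\begin{description}
\item[Cell graph.] Translate $V$ so that it contains the origin. All coordinates then lie in $[-n,n]$, so binary search and sorting find the cells, and the at most 24 candidate neighbours of each, in $O(n\log n)$ time. To test two cells for adjacency, we need a closest pair with one point in each. The closed disk with this pair as its diameter contains no other point of the two cells. So the pair is an edge of the Delaunay triangulation of their $k$ points, which can be computed in $O(k\log k)$ time~\cite{SH}. Each point takes part in $O(1)$ tests, for a total of $O(n\log n)$ time.

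\item[Skeleton and forest.] One search determines~$\Delta$. By Lemmas~\ref{lem:correct} and~\ref{lem:time}, we obtain a skeleton in $O(mL)=O(n\log n)$ time. One breadth-first search from each set $N_{2r}$ finds the parents within the same bound.

\item[Long pairs.] Each cell stores its track, the size of that track, and its position on it. A visit then takes constant time apart from the visits it generates. By Lemma~\ref{lem:count}, the recursion takes $O(mt^2\log t)$ time. We record each leftover pair $\{a,b\}$, in both orders, in a table indexed by the cell~$a$ and the offset $b-a$. Since $\|a-b\|\leq t$, the table has $O(mt^2)$ entries.

\item[Short pairs.] Fact~\ref{fact:CK} takes $O(n\log n+nt^2)$ time. In one bottom-up pass over its tree, we store at each node either the list of cells that it meets, or a flag saying that there are more than four. With these lists and the table, each Euclidean pair is processed in constant time.
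\end{description}
As in~\cite{BGW}, the output sets are represented implicitly: by a forest node for a long pair, and by a tree node together with a cell for a short pair. The total time is $O(n\log n+n\eps^{-2}\log(1/\eps))$.
\end{proof}

\section{AI Statement}

This paper, including its proofs, was produced by an AI system (Claude).

\begin{thebibliography}{10}

\bibitem{ACIM}
D.~Aingworth, C.~Chekuri, P.~Indyk, and R.~Motwani.
Fast estimation of diameter and shortest paths (without matrix multiplication).
\emph{SIAM J. Comput.}, 28(4):1167--1181, 1999.

\bibitem{BGW}
M.~de Berg, J.~Gudmundsson, and S.~Wong.
A well-separated pair decomposition of linear size for unit-disk graphs.
arXiv:2611.24295, 2026.

\bibitem{CK}
P.~B. Callahan and S.~R. Kosaraju.
A decomposition of multidimensional point sets with applications to $k$-nearest-neighbors and $n$-body potential fields.
\emph{J. ACM}, 42(1):67--90, 1995.

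\bibitem{Gao}
J.~Gao.
A linear-size well-separated pair decomposition for unit disk graphs.
arXiv:2611.22049, 2026.

\bibitem{GZ}
J.~Gao and L.~Zhang.
Well-separated pair decomposition for the unit-disk graph metric and its applications.
\emph{SIAM J. Comput.}, 35(1):151--169, 2005.

\bibitem{HM}
S.~Har-Peled and M.~Mendel.
Fast construction of nets in low-dimensional metrics and their applications.
\emph{SIAM J. Comput.}, 35(5):1148--1184, 2006.

\bibitem{HRR}
S.~Har-Peled, B.~Raichel, and E.~W. Robson.
Well-separated pairs decomposition revisited.
arXiv:2509.05997, 2025.

\bibitem{KPR}
P.~Klein, S.~A. Plotkin, and S.~Rao.
Excluded minors, network decomposition, and multicommodity flow.
In \emph{Proc. 25th ACM Symposium on Theory of Computing}, pages 682--690, 1993.

\bibitem{LW}
H.~Le and C.~Wulff-Nilsen.
Optimal approximate distance oracle for planar graphs.
In \emph{Proc. 62nd IEEE Symposium on Foundations of Computer Science}, 2021. arXiv:2111.03560.

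\bibitem{SH}
M.~I. Shamos and D.~Hoey.
Closest-point problems.
In \emph{Proc. 16th IEEE Symposium on Foundations of Computer Science}, pages 151--162, 1975.

\end{thebibliography}

\end{document}
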